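# Dirac spectra under collapse: a short proof by triangular frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roos described the limit of the Dirac operators on spin manifolds that collapse with bounded curvature to a Riemannian manifold. We give a short proof of her theorem. The idea is to orthonormalize the collapsing directions along a flag of ideals of the nilpotent Lie algebra. In the resulting frame, one component of the curvature equation gives every derivative estimate that is needed. The proof also yields norm-resolvent convergence.

## 1. Statement and background

Let $(M_i,g_i)$ be closed connected spin manifolds of dimension $m=n+k$, $k\ge1$, with $|\sec|\le1$ and $\operatorname{diam}\le d$. Suppose that they converge in the Gromov–Hausdorff topology to a closed Riemannian $n$-manifold $(B,h)$. Let $D_i$ be the Dirac operator of $(M_i,g_i)$.

### 1.1. The setting

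An *infranilmanifold* is a quotient $Z=\Lambda\backslash N$. Here $N$ is a simply connected nilpotent Lie group, and $\Lambda\subset N\rtimes\operatorname{Aut}(N)$ is a discrete subgroup acting freely and cocompactly, with finite image $F$ in $\operatorname{Aut}(N)$. The order of $F$ is bounded in terms of $k=\dim N$, by Minkowski's bound for finite subgroups of $\mathrm{GL}(k,\mathbb Q)$.

A *Riemannian affine fibre bundle* is a Riemannian submersion with fibre such a $Z$ and affine structure group, such that in each affine trivialization $U\times Z$ the metric lifts to a left-$N$-invariant metric on $U\times N$.

The objects in Roos's theorem are defined by the following standard result. We quote it, and it is the only collapsing theory we use.

**Structure theorem** (Fukaya, Cheeger–Fukaya–Gromov, Rong). *After passing to a subsequence, there are Riemannian affine fibre bundles $f_i:(M_i,\tilde g_i)\to(B,h_i)$ such that*

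$$
\delta_i:=\|g_i-\tilde g_i\|_{C^1}\to0,\qquad \|h_i-h\|_{C^1}\to0,\qquad \varepsilon_i\to0,\qquad |R_{\tilde g_i}|+|T_i|\le C. \tag{1}
$$

*Here $\varepsilon_i$ is the largest intrinsic diameter of a fibre, and $T_i$ is the second fundamental form of the fibres.*

The sources fit together as follows. One smooths $g_i$, keeping its curvature bounded [CFG, Theorem 1.12], [Rg, Proposition 2.5]. The fibration theorem gives an almost Riemannian submersion with small fibres and bounded Hessian [Fu], [CFG, Theorem 2.6]; see also [JKX, Theorem 0.2]. Averaging makes the metric invariant [CFG, Propositions 3.6 and 4.9]. The curvature bound survives if the smoothing parameter tends to zero slowly [Rg, Theorem 2.1]. The metrics $h_i$ then have bounded curvature by O'Neill's formula. By Cheeger–Gromov compactness they converge in $C^1$ after $f_i$ is composed with a diffeomorphism of $B$. This is also the starting point of [R2].

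We now define the objects, dropping the index $i$. Indices $\alpha,\beta,\sigma\le n$ are horizontal, $a,b,c>n$ are vertical, and $p,q,r,s,t$ are arbitrary. For horizontal $X,Y$ and vertical $V$, put
$$A(X,Y)=(\nabla_XY)^{\mathrm{vert}},\qquad \nabla^{\mathcal V}_XV=(\nabla_XV)^{\mathrm{vert}}.$$
Let $\mathcal Z$ be the Levi-Civita connection of the fibres minus the flat connection for which left-invariant fields are parallel. In an adapted orthonormal frame, with Clifford multiplications $\gamma_p$ satisfying $\gamma_p^2=-1$, put
$$
\gamma(\mathcal Z)=\sum_{a}\sum_{b<c}\mathcal Z_{abc}\gamma_a\gamma_b\gamma_c,\qquad
\gamma(A)=\sum_a\sum_{\alpha<\beta}A_{\alpha\beta a}\gamma_a\gamma_\alpha\gamma_\beta .
$$

A spinor of $(M,\tilde g)$ along a fibre $Z_x=f^{-1}(x)$ is *affine parallel* if its lift to $N$ is left-invariant. These spinors, with their pointwise norm, form a Hermitian vector bundle $E_i\to B$ (see §3). With $v(x)=\operatorname{vol}Z_x$, the map $Q_i\phi=v^{-1/2}\phi$ is an isometry of $L^2(E_i)$ onto the space $\mathcal S_i^{\mathrm{aff}}$ of affine parallel $L^2$-spinors.

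Let $\Theta_i$ be the usual unitary map from $g_i$-spinors to $\tilde g_i$-spinors, recalled in Lemma 5. Put $\mathcal S_i=\Theta_i^{-1}\mathcal S_i^{\mathrm{aff}}$. Since $D_i$ need not preserve $\mathcal S_i$, its *restriction* to $\mathcal S_i$ or $\mathcal S_i^\perp$ means $D_i$ followed by orthogonal projection onto that subspace.

### 1.2. The theorem

Write $\mathbf i=\sqrt{-1}$ and $G(L)=(L-\mathbf i)^{-1}$. Let ${}^\diamond\Sigma_n$ be the spinor module $\Sigma_n$, doubled if $n$ and $k$ are both odd. We say that the spectra of $L_i$ *converge* to that of $L$ if, for each compact interval with endpoints outside $\operatorname{spec}L$, the operators $L_i$ and $L$ eventually have the same number of eigenvalues in it, counted with multiplicity.

**Theorem.** *For any choice of data satisfying (1), the following hold along a subsequence.*

**(a)** *In suitable local orthonormal frames, the coefficients of $\nabla^{\mathcal V_i}$, $\mathcal Z_i$ and $A_i$ converge in $C^{0,\theta}$, for every $\theta<1$, to Lipschitz limits $\nabla^{\mathcal V_\infty}$, $\mathcal Z_\infty$ and $A_\infty$.*

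**(b)** *The bundles $E_i$ converge, and are isomorphic, to a Clifford bundle $E={}^\diamond\Sigma B\otimes\mathcal P$ over $(B,h)$. The two factors are defined locally, and $\mathcal P$ represents the affine parallel spinors of the fibres. Let $D^E$ be the Dirac operator of the connection $\nabla^h\otimes\nabla^{\mathcal V_\infty}$. Then*
$$\mathcal D=D^E+\tfrac12\gamma(\mathcal Z_\infty)+\tfrac12\gamma(A_\infty)$$
*is elliptic and self-adjoint on $H^1(E)$, and its potential is symmetric and Lipschitz.*

**(c)** *The spectra of $D_i|_{\mathcal S_i}$ and of $D_i$ converge to that of $\mathcal D$. More precisely, there are unitary maps $J_i:L^2(E)\to\mathcal S_i$ such that*
$$\|G(L_i)-J_i\,G(\mathcal D)\,J_i^*\|\to0\quad\text{for }L_i=D_i|_{\mathcal S_i}\text{ and for }L_i=D_i. \tag{2}$$

**(d)** *Every eigenvalue $\lambda$ of $D_i|_{\mathcal S_i^\perp}$ satisfies $|\lambda|\ge (C\varepsilon_i)^{-1}$.*

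The case $E=0$ is allowed, and then the whole spectrum diverges. The theorem contains Theorems 1.1 and 4.4 of [R2]. Given (1), the proof needs $h$ only to be $C^1$.

### 1.3. Previous work and what is new

Ammann–Bär [AB] and Ammann [Am] treated collapsing circle bundles, and Roos [R1] treated collapse of codimension one. Lott [Lo] showed that the low spectrum of a Riemannian affine fibre bundle is that of a first-order operator on the base. He also proved convergence of the spectra of $|D_i|$ for general limit spaces.

The explicit limit operator is due to Roos [R2], and I know of no later proof. She obtains derivative bounds for $\nabla^{\mathcal V}$, $\mathcal Z$ and $A$ by three separate computations (Lemmas 2.5, 2.9 and 2.12). They use O'Neill's identities for $\nabla A$ and $\nabla T$, and second derivatives of the symmetric square root of the fibre metric. She identifies the bundles through equivariant Gromov–Hausdorff convergence of the principal spin bundles and a second, equivariant, fibration theorem. Continuity of the spectra is quoted from Nowaczyk, and divergence of the remaining eigenvalues from Lott.

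The proof below is new in the following respects.

* **One identity replaces the three derivative estimates.** In a triangular frame, the coefficients of $\nabla^{\mathcal V}$ are components of $T$. All the relevant coefficients are then Christoffel symbols with a vertical first index, and equation (5) controls their derivatives.
* **No second collapsing argument is needed.** Arzelà–Ascoli, applied to transition functions, produces the limit bundle. Frame-bundle limits, pin structures and computations by parity of the dimensions do not occur.
* **No theorem on convergence of Dirac spectra is quoted.** We prove both the convergent and the divergent part, and obtain (2) in addition.

Triangular bases of nilpotent Lie algebras are classical. Lemma 3 is the known formula of [Lo, §3] and [R2], Lemma 4 follows Lott's idea of passing to a finite cover of the fibre, and $\Theta_i$ comes from [BG] and [Ma]. We include proofs of all the lemmas.

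## 2. The triangular frame

Fix a finite cover of $B$ by coordinate balls $U$, each relatively compact in a larger chart. Throughout, $i$ is large and $C$ denotes constants independent of $i$. In §§2–3, $M=M_i$ carries the metric $\tilde g=\tilde g_i$, and we work on the cover $U\times N$ of $f^{-1}(U)$.

Let $\mathfrak n$ be the Lie algebra of left-invariant fields on $N$. Refine its lower central series to a maximal chain $0=\mathfrak n_0\subset\mathfrak n_1\subset\dots\subset\mathfrak n$ of $F$-invariant subspaces. Then $[\mathfrak n,\mathfrak n_j]\subset\mathfrak n_{j-1}$, and $F$ acts irreducibly on each $\mathfrak n_j/\mathfrak n_{j-1}$. Choose a basis $X_{n+1},\dots,X_m$ of $\mathfrak n$ such that each $\mathfrak n_j$ is spanned by an initial segment.

Over each $x\in U$, apply Gram–Schmidt to this basis to obtain vertical fields $e_a$. Apply Gram–Schmidt for $h_i$ to the coordinate fields of $U$ to obtain $\check e_\alpha$, and let $e_\alpha$ be their horizontal lifts. Changing the sign of $X_m$ if necessary, we obtain an oriented left-invariant orthonormal frame of the form
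$$e_a=\sum_{b\le a}\xi_{ab}(x)X_b,\qquad e_\alpha=\check e_\alpha+\sum_b\xi_{\alpha b}(x)X_b .$$
Since $[\mathfrak n,X_a]\subset\operatorname{span}\{X_b:b<a\}$, we have
$$[e_\alpha,e_a]\in\operatorname{span}\{e_b:b\le a\},\qquad [e_c,e_a]\in\operatorname{span}\{e_b:b<a\}. \tag{3}$$

Put $\Gamma_{pqr}=\langle\nabla_{e_p}e_q,e_r\rangle=-\Gamma_{prq}$. By left-invariance these are functions of $x$ alone. The purely horizontal symbols are those of $h_i$, so they converge uniformly to those of $h$. For the others, the definitions, (3) and the identity $\langle[e_p,e_q],e_r\rangle=\Gamma_{pqr}-\Gamma_{qpr}$ give
$$
\begin{gathered}
\Gamma_{abc}=\mathcal Z_{abc},\qquad \Gamma_{ab\alpha}=T_{ab\alpha},\qquad \Gamma_{\alpha\beta a}=-\Gamma_{a\alpha\beta}=A_{\alpha\beta a},\\
\Gamma_{\alpha ab}=\Gamma_{a\alpha b}\quad\text{for }a<b .
\end{gathered}\tag{4}
$$
The last identity is the reason for choosing this frame. It expresses the coefficients $\Gamma_{\alpha ab}$ of $\nabla^{\mathcal V}$ through $T$. Thus *every symbol with a vertical index is zero or is, up to sign, a symbol whose first index is vertical.*

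**Lemma 1.** *Every $\Gamma_{pqr}$ with at least one vertical index is bounded by $C$ in $C^1(U)$.*

*Proof.* Write out $R_{\alpha ars}=\langle R(e_\alpha,e_a)e_r,e_s\rangle$. Of its two derivative terms, $e_a(\Gamma_{\alpha rs})$ vanishes. Hence
$$
\check e_\alpha(\Gamma_{ars})=R_{\alpha ars}+\sum_t\Big(\Gamma_{\alpha rt}\Gamma_{ats}-\Gamma_{art}\Gamma_{\alpha ts}+(\Gamma_{\alpha at}-\Gamma_{a\alpha t})\Gamma_{trs}\Big). \tag{5}
$$
By (4) and (5), it suffices to bound $T$, $\mathcal Z$ and $A$ in $C^0$. The bound on $T$ is part of (1).

By the Gauss equation, the fibres have bounded curvature. A left-invariant metric on a nilpotent group has scalar curvature $-\frac14\sum_{a,b}|[e_a,e_b]|^2$ [Be, 7.39]. So these brackets are bounded, and Koszul's formula bounds $\mathcal Z$.

The bound on $A$ could be read off from the Hessian bound in the fibration theorem, but it also follows from (1) alone. The norm $|A|=(\sum A_{\alpha\beta a}^2)^{1/2}$ is a function on $B$. Suppose that its maximum $K$ exceeds $1$. All symbols are at most $CK$ in absolute value, so (5) gives $|dA_{\alpha\beta a}|\le CK^2$. Hence $|A|\ge K/2$ on a coordinate ball $\Omega$ of radius $\ell=(CK)^{-1}$ inside one of our charts.

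O'Neill's formula $\sec_{h_i}(\check e_\alpha,\check e_\beta)=\sec(e_\alpha,e_\beta)+3|A(e_\alpha,e_\beta)|^2$ gives $3|A|^2\le\operatorname{scal}_{h_i}+C$. In coordinates, $\operatorname{scal}_{h_i}=\sum_j\partial_jY^j+Y^0$, where $Y^0,\dots,Y^n$ are polynomials in $h_i^{-1}$ and $\partial h_i$ and are therefore bounded. Integrating over $\Omega$ and using the divergence theorem, we obtain $K^2\ell^n\le C\ell^{n-1}$. Thus $K\le C$. ∎

**Lemma 2.** *Each $\lambda\in\Lambda$ fixes the fields $e_\alpha$ and acts on the fields $e_a$ by a constant matrix in $\mathrm{SO}(k)$, which depends only on the image of $\lambda$ in $F$.*

*Proof.* The map $\lambda$ is an orientation-preserving isometry covering the identity of $U$, so it fixes horizontal lifts. It acts on $\mathfrak n$ through $F$. Its matrix in the basis $(e_a)$ over $x$ is orthogonal and block triangular, hence block diagonal.

The $j$-th block is its matrix on $\mathfrak n_j/\mathfrak n_{j-1}$, in the Gram–Schmidt basis for the quotient inner product at $x$. That inner product is $F$-invariant. On an irreducible real representation any two invariant inner products are proportional, because the symmetric operator relating them has invariant eigenspaces. So this basis depends on $x$ only through a common scalar factor, and the block is constant. ∎

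## 3. The Dirac operator in this frame

Lift the frame to the pulled-back spin structure over the contractible space $U\times N$. By Lemma 2, $\Lambda$ acts on the lift through a homomorphism $\rho:\Lambda\to\operatorname{Spin}(k)\subset\operatorname{Spin}(m)$, whose image has order at most $2|F|$. Spinors on $f^{-1}(U)$ are the maps
$$\psi:U\times N\to\Sigma_m\quad\text{with}\quad\psi(x,\lambda y)=\rho(\lambda)\psi(x,y).$$
The affine parallel ones are those independent of $y$. Thus $E_i|_U=U\times W$, where $W=\Sigma_m^\rho$ is the fixed space of $\rho$.

The $\gamma_\alpha$ commute with $\operatorname{Spin}(k)$, so $E_i$ is a Clifford bundle over $(B,h_i)$. As a $\operatorname{Spin}(n)\times\operatorname{Spin}(k)$-module, $\Sigma_m={}^\diamond\Sigma_n\otimes\Sigma_k$. Therefore
$$W={}^\diamond\Sigma_n\otimes\Sigma_k^\rho, \tag{6}$$
and $\Sigma_k^\rho$ is the space of affine parallel spinors of $Z$. This is the local factorization $E_i={}^\diamond\Sigma B\otimes\mathcal P_i$.

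The Dirac operator of $\tilde g$ is
$$\tilde D=\sum_p\gamma_p\,e_p+\frac14\sum_{p,q,r}\Gamma_{pqr}\gamma_p\gamma_q\gamma_r . \tag{7}$$
The Lichnerowicz formula $\tilde D^2=\nabla^*\nabla+\frac14\operatorname{scal}$ gives, in $L^2$-norms,
$$\|\nabla\psi\|+\|\psi\|\le C\|(\tilde D-\mathbf i)\psi\|. \tag{8}$$

Project $\nabla$ onto the horizontal and vertical bundles, take the direct sum, and lift this metric connection to spinors. Its derivative along $e_\alpha$ is
$$\nabla^{E_i}_\alpha=e_\alpha+\frac14\sum_{\beta,\sigma}\Gamma_{\alpha\beta\sigma}\gamma_\beta\gamma_\sigma+\frac14\sum_{a,b}\Gamma_{\alpha ab}\gamma_a\gamma_b . \tag{9}$$
This connection and the endomorphisms $\gamma(\mathcal Z)$ and $\gamma(A)$ are globally defined on $M$, and their coefficients are independent of $y$. So they act on $E_i$. In terms of (6), formula (9) is the unitary Clifford connection $\nabla^{h_i}\otimes\nabla^{\mathcal V_i}$.

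By (3), $\Gamma_{aac}=\langle[e_c,e_a],e_a\rangle=0$. Hence $\gamma(\mathcal Z)$, like $\gamma(A)$, is a real combination of products of three distinct $\gamma_p$, and both are Hermitian.

**Lemma 3.** *We have $\tilde DQ_i=Q_i\mathcal D_i$, where*
$$\mathcal D_i=\sum_\alpha\gamma_\alpha\nabla_\alpha^{E_i}+\tfrac12\gamma(\mathcal Z_i)+\tfrac12\gamma(A_i).$$

*Proof.* The derivatives $e_a$ in (7) vanish on affine parallel spinors. The derivatives $e_\alpha$ and the symbols $\Gamma_{\alpha\beta\sigma}$, $\Gamma_{\alpha ab}$ give $\sum\gamma_\alpha\nabla^{E_i}_\alpha$. The symbols $\Gamma_{abc}$ give $\frac12\gamma(\mathcal Z)$. By (4), the symbols $\Gamma_{\alpha\beta a}$, $\Gamma_{\alpha a\beta}$, $\Gamma_{a\alpha\beta}$ give
$$\tfrac14(1+1-1)\sum_{\alpha,\beta,a}A_{\alpha\beta a}\gamma_a\gamma_\alpha\gamma_\beta=\tfrac12\gamma(A).$$
Since $T$ is symmetric, the remaining symbols $\Gamma_{ab\alpha}$, $\Gamma_{a\alpha b}$ give
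$$\tfrac12\sum_{a,b,\alpha} T_{ab\alpha}\gamma_a\gamma_b\gamma_\alpha=-\tfrac12\sum_{a,\alpha} T_{aa\alpha}\gamma_\alpha=\tfrac12\sum_\alpha \check e_\alpha(\log v)\gamma_\alpha ,$$
by the first variation of volume. This cancels the derivative of the factor $v^{-1/2}$ in $Q_i$. ∎

The operator $\mathcal D_i$ is smooth, elliptic and symmetric. It is therefore self-adjoint on $H^1(E_i)$ and has an orthonormal basis of smooth eigensections. So $\mathcal S^{\mathrm{aff}}_i$ is spanned by eigenspinors of $\tilde D$, and the orthogonal projection $\Pi$ onto it commutes with $\tilde D$.

The symbols and $d\log v$ are bounded, so (8) applied to $Q_i\phi$ gives
$$\|\nabla^{E_i}\phi\|+\|\phi\|\le C\|(\mathcal D_i-\mathbf i)\phi\|. \tag{10}$$

**Lemma 4.** *For $\psi\in H^1$, we have $\|\psi-\Pi\psi\|\le C\varepsilon_i\|(\tilde D-\mathbf i)\psi\|$.*

*Proof.* On the cover $\hat Z_x=\ker\rho\backslash N$ of $Z_x$, the spinor $\psi(x,\cdot)$ is an ordinary $\Sigma_m$-valued function. Its mean value is fixed by $\rho$, and so equals $(\Pi\psi)(x)$. The cover has degree at most $2|F|$, hence diameter at most $4|F|\varepsilon_i$. Its curvature is bounded.

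By Li–Yau [LY], on a closed connected $k$-manifold with $\operatorname{Ric}\ge-C$ and $\operatorname{diam}\le1$, the first positive eigenvalue of the Laplacian on functions is at least $c(k,C)\operatorname{diam}^{-2}$, where $c(k,C)>0$. With Lemma 1 this gives
$$\int_{Z_x}|\psi-\Pi\psi|^2\le C\varepsilon_i^2\int_{Z_x}\sum_a|e_a(\psi)|^2\le C\varepsilon_i^2\int_{Z_x}\big(|\nabla\psi|^2+|\psi|^2\big).$$
Integrate over $B$ and apply (8). ∎

**Lemma 5.** *The operator $D'=\Theta_iD_i\Theta_i^{-1}$ satisfies $\|(D'-\tilde D)\psi\|\le C\delta_i\|(\tilde D-\mathbf i)\psi\|$ for $\psi\in H^1$.*

*Proof.* Let $\mathsf b$ be the positive $\tilde g$-symmetric endomorphism with $g_i(\mathsf bX,\mathsf bY)=\tilde g(X,Y)$. By definition, $\Theta_i$ identifies spinors having the same components in the frames $(\mathsf be_p)$ and $(e_p)$, and multiplies by $(\det\mathsf b)^{-1/2}$.

We have $|\mathsf b-1|+|\nabla\mathsf b|\le C\delta_i$. By Koszul's formula and Lemma 1, the symbols of $g_i$ in the frame $(\mathsf be_p)$ are $\Gamma_{pqr}+O(\delta_i)$. Comparing (7) for the two metrics gives $|(D'-\tilde D)\psi|\le C\delta_i(|\nabla\psi|+|\psi|)$ pointwise. Now apply (8). ∎

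## 4. Proof of the theorem

We use one perturbation fact.

**(P)** *Let $L$ be self-adjoint and let $L'$ be symmetric on the same domain. If $\|(L'-L)\psi\|\le\eta\|(L-\mathbf i)\psi\|$ with $\eta<1$, then $L'$ is self-adjoint and $\|G(L')-G(L)\|\le\eta$.*

The first claim is the Kato–Rellich theorem [RS, Theorem X.12]. The second follows from $G(L')-G(L)=G(L')(L-L')G(L)$ and $\|G(L')\|\le1$.

**Part (a).** This follows from Lemma 1, (4) and Arzelà–Ascoli on the finitely many charts.

**Part (b).** Label the charts $U_\mu$, and pass to a subsequence along which $\kappa=\operatorname{rank}E_i$ is constant. For each $i$ and $\mu$, choose an isometry of $\mathbb C^\kappa$ onto the corresponding space $W\subset\Sigma_m$. By compactness we may assume that these isometries converge as $i\to\infty$. Their limits again have images of the form ${}^\diamond\Sigma_n\otimes\mathcal P_\mu$.

We obtain unitary trivializations $\tau^i_\mu:E_i|_{U_\mu}\to U_\mu\times\mathbb C^\kappa$. By (a) and (1), in these trivializations the Clifford multiplication, the connection forms $\omega^i_\mu$ of (9) and the two potentials converge uniformly. The transition functions $\tau^i_{\mu\nu}=\tau^i_\mu(\tau^i_\nu)^{-1}$ are unitary and satisfy
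$$d\tau^i_{\mu\nu}=\tau^i_{\mu\nu}\,\omega^i_\nu-\omega^i_\mu\,\tau^i_{\mu\nu}.$$
By Arzelà–Ascoli they subconverge locally uniformly. The same equation then shows that they converge in $C^1_{\mathrm{loc}}$.

The limit cocycle $\tau_{\mu\nu}$ defines a Hermitian $C^1$ bundle $E$ with trivializations $\tau_\mu$. The transformation rules pass to the limit, so the limiting Clifford multiplication, connection and potentials are globally defined on $E$. They have the form stated in (b), and the potentials are Hermitian and Lipschitz. The resulting operator $\mathcal D$ is elliptic, since its symbol is Clifford multiplication. The same gluing applies with $W$ replaced by a space of $F$-fixed vertical tensors, so the limits in (a) are themselves globally defined.

Take a partition of unity $(\chi_\mu)$ subordinate to the charts, and put
$$w_i=\sum_\mu\chi_\mu\,(\tau^i_\mu)^{-1}\tau_\mu:E\to E_i .$$
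Over $U_\nu$ this map has matrix $\sum_\mu\chi_\mu\tau^i_{\nu\mu}\tau_{\mu\nu}$, which tends to the identity in $C^1_{\mathrm{loc}}$. Hence $w_i$ is a bundle isomorphism for large $i$. The map
$$u_i=(d\mathrm{vol}_h/d\mathrm{vol}_{h_i})^{1/2}\,w_i(w_i^*w_i)^{-1/2}:L^2(E)\to L^2(E_i)$$
is unitary and preserves $H^1$, and its matrices also tend to the identity in $C^1_{\mathrm{loc}}$.

Consequently the coefficients of the self-adjoint operators $\mathcal D_i'=u_i^{-1}\mathcal D_iu_i$ converge to those of $\mathcal D$, uniformly on compact subsets of the charts. In particular, $\mathcal D$ is symmetric. By (10),
$$\|(\mathcal D-\mathcal D_i')\phi\|\le o(1)\|\phi\|_{H^1}\le o(1)\|(\mathcal D_i'-\mathbf i)\phi\|.$$
By (P), $\mathcal D$ is self-adjoint on $H^1(E)$ and
$$\|G(\mathcal D_i)-u_iG(\mathcal D)u_i^{-1}\|\to0. \tag{11}$$

**Part (c).** Since $\Pi$ commutes with $\tilde D$, the estimate of Lemma 5 also holds for the restrictions of $D'$ and $\tilde D$ to $\mathcal S_i^{\mathrm{aff}}$, and for their restrictions to its orthogonal complement. By (P), both restrictions of $D'$ are self-adjoint. They and $\mathcal D$ have discrete spectrum, because $H^1$ embeds compactly in $L^2$.

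By (P) and Lemmas 3–5, we have in operator norm
$$
\begin{aligned}
G(D'|_{\mathcal S_i^{\mathrm{aff}}})&=Q_iG(\mathcal D_i)Q_i^*+O(\delta_i),\\
G(D')&=\Pi\, G(\tilde D)+(1-\Pi)G(\tilde D)+O(\delta_i)=Q_iG(\mathcal D_i)Q_i^*+O(\varepsilon_i+\delta_i).
\end{aligned}
$$
Together with (11), this proves (2) with $J_i=\Theta_i^{-1}Q_iu_i$.

Convergence of the spectra follows in the usual way. The functions $\varphi\in C_0(\mathbb R)$ with $\|\varphi(L_i)-J_i\varphi(\mathcal D)J_i^*\|\to0$ form a closed $*$-subalgebra containing $(t-\mathbf i)^{-1}$. By Stone–Weierstrass it is all of $C_0(\mathbb R)$.

Let $I$ be a compact interval with endpoints outside $\operatorname{spec}\mathcal D$. Taking for $\varphi$ bump functions at the endpoints, we see that $L_i$ eventually has no spectrum in a fixed neighbourhood of them. So we may also take $\varphi=1_I$. The projections $1_I(L_i)$ and $J_i1_I(\mathcal D)J_i^*$ are then eventually at distance less than $1$, and so have equal rank.

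**Part (d).** Let $\psi\in H^1$ with $\Pi\psi=0$. For large $i$, Lemma 4 gives $\|\tilde D\psi\|\ge(C\varepsilon_i)^{-1}\|\psi\|$. By Lemma 5,
$$\|(1-\Pi)D'\psi\|\ge\|\tilde D\psi\|-C\delta_i\big(\|\tilde D\psi\|+\|\psi\|\big)\ge\tfrac12\|\tilde D\psi\|\ge(2C\varepsilon_i)^{-1}\|\psi\|.$$
This proves (d) and completes the proof. ∎
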